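\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title[A short proof of Fano index $\le 66$]{A short proof that a canonical Fano threefold has Fano index $\le 66$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Div}{div}
\newcommand{\qQ}{\mathrm{q}_{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{set}[thm]{Setting}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
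\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof, with no computer search, of the theorem of Chen Jiang and Haidong Liu that no canonical weak Fano $3$-fold has $\Q$-Fano index larger than $66$. The main new ingredient is a lower bound, in terms of a single integer, for the contribution of the singularities to the orbifold second Chern class, together with a description of the cases close to equality. This leaves one numerical case, which is excluded by a logarithmic $2$-form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{Fano} (resp., \emph{weak Fano}) variety we mean a normal complex projective variety $X$ on which $-K_X$ is ample (resp., nef and big). When such an $X$ has canonical singularities, the group $\Cl(X)$ is finitely generated, and the divisibility of $-K_X$ is measured by a positive integer, the \emph{$\Q$-Fano index}
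\[
\qQ(X):=\max\{q\mid -K_X\sim_{\Q}qA,\ A\in\Cl(X)\}.
\]
For terminal Fano $3$-folds it is at most $19$ (see \cite{Suz,Pro}). For canonical singularities, Wang \cite[Conjecture~3.7]{Wang} predicted the optimal bound in every dimension. Jiang and Liu first treated $3$-folds with isolated singularities \cite{JL1}, and then proved the prediction in dimension $3$ \cite{JL}. In higher dimensions it is known for weighted projective spaces \cite{Liu}.

The purpose of this paper is to give a short proof of the theorem of Jiang and Liu.

\begin{thm}[{\cite[Theorem~1.1]{JL}}]\label{thm.main}
Every canonical weak Fano $3$-fold $X$ satisfies $\qQ(X)\le 66$.
\end{thm}

The following example attains the bound and guides the proof.

\begin{ex}[{\cite[Table~3]{Kas}, \cite{JL}}]\label{ex.66}
The canonical Fano $3$-fold $\mathbb P(5,6,22,33)$ has $-K\sim 66A$ for $A=\cO(1)$, and $-K\cdot A^2=\frac1{330}$. Its singular locus consists of a terminal point of index $5$ and three curves of anti-canonical degree $1$, of types $\mathsf A_1$, $\mathsf A_2$, and $\mathsf A_{10}$.
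\end{ex}

\subsection{Difficulties and strategy}

Suppose that $-K_X\sim_\Q qA$ with $q=\qQ(X)\ge 67$, and put $d:=-K_X\cdot A^2$. By the minimal model program, we may assume that $X$ is $\Q$-factorial of Picard number $1$ and that each curve $C\subset\Sing(X)$ is of some type $\mathsf A_{j_C-1}$. Let $\lambda_C:=-K_X\cdot C$, and let $r_Q$ run over the indices in Reid's basket. The Kawamata--Miyaoka type inequality of Jiang, Liu, and Liu \cite{JLL} then reads
\begin{equation}\label{eq.intro}
T:=\sum_Q\Big(r_Q-\frac1{r_Q}\Big)+\sum_C\lambda_C\Big(j_C-\frac1{j_C}\Big)\le 24-\frac{q^2+2q-4}{4}\,d.
\end{equation}
So $d$ is small and has a large denominator, and we would like to conclude that $T$ is large. The difficulty is that $\lambda_C$ is only a rational number. A curve of small degree can add much to the denominator of $d$ and little to $T$.

The proof in \cite{JL}, which is the only earlier one known to us, bounds $\lambda_C$ from below one curve at a time. A computer search then gives $36$ numerical types. Thirty of them are excluded by Riemann--Roch computations, and the last six by a study of foliations of rank $2$ and their leaves. We enumerate neither baskets nor values of $q$, and argue as follows.

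The first step is a uniform lower bound for $T$ (Theorem~\ref{thm.lower}). Let $m_C$ be the denominator of $\lambda_C$, and let $N$ be the least common multiple of all $r_Q$ and all $j_Cm_C$. Then $Nd$ is an integer, and we show that
\[
T\ge\sum_{p^a\parallel N}\Big(p^a-\frac1{p^a}\Big).
\]
The reason is that curves of fractional degree force points into the basket, and different curves need different points. The proof also shows that near equality $d$ satisfies a quadratic residue condition (Corollary~\ref{cor.square}).

The second step is to compare this bound with \eqref{eq.intro}. Only nine values of $N$ are possible, and the residue condition removes eight of them. What remains is $N=330$ and $d=\frac1{330}$, as in Example~\ref{ex.66} (Theorem~\ref{thm.330}).

In the last step, Riemann--Roch provides members of $|5A|$, $|6A|$, and $|22A|$. They carry a non-zero logarithmic $2$-form, which embeds $\cO_X(-K_X-33A)$ in the tangent sheaf. By \cite{JLL}, a rank $1$ subsheaf has at most half the degree of $-K_X$. Hence $q-33\le\frac q2$, that is, $q\le 66$.

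Besides standard results, we use only Theorem~\ref{thm.JLL}, which comes from \cite{JLL} and on which the original proof also rests. No result of \cite{JL} is assumed, but we owe several ideas to that paper. The reduction and the description of crepant curves in \S\,\ref{sec.pre} are those of \cite[\S\,2.5]{JL}. The congruence \eqref{eq.pairing} and Proposition~\ref{prop.RR} come from \cite[\S\,4]{JL}, and the stepwise rounding in the proof of the latter already occurs in \cite[\S\,2]{Kawakita}. We include proofs of all of these. Lemma~\ref{lem.subquot} develops a rank argument with the Cartan matrix of one curve from \cite[\S\,5]{JL}. Square residues are used case by case in \cite[\S\,7]{JL}, and the Hilbert function in Lemma~\ref{lem.h0} was found in \cite[\S\,8]{JL}. The new points are Theorem~\ref{thm.lower}, Corollary~\ref{cor.square}, and the use of the $2$-form.

\section{Preliminaries}\label{sec.pre}

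Our terminology is that of \cite{KMM,KM}. A Weil divisor always has integer coefficients, and we write $\chi(B)$ and $h^0(B)$ for $\chi(\cO(B))$ and $h^0(\cO(B))$. For a prime number $p$, we denote by $[n]_p$ the largest power of $p$ dividing $n$, and by $\Z_{(p)}$ the ring of rational numbers with denominator prime to $p$. For positive integers $n$, put
\[
w(n):=n-\frac1n,\qquad \psi(n):=\sum_p w([n]_p).
\]

\subsection{Singularities}\label{sec.sing}

Let $X$ be a $\Q$-factorial projective canonical $3$-fold. A \emph{crepant divisor} is an exceptional prime divisor over $X$ of discrepancy $0$. There are finitely many of them \cite[Proposition~2.36]{KM}. By \cite[Corollary~1.4.3]{BCHM}, they can be extracted one at a time, in any order. This gives a \emph{terminalization}
\begin{equation}\label{eq.tower}
f\colon Y=X_n\xrightarrow{f_n}X_{n-1}\to\dots\xrightarrow{f_1}X_0=X,
\end{equation}
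where each $X_i$ is projective and $\Q$-factorial, $Y$ is terminal, and $K_Y=f^*K_X$. Each $f_i$ has a single exceptional prime divisor, whose negative is $f_i$-ample \cite[Lemma~2.62]{KM}.

An irreducible curve $C\subset\Sing(X)$ is called a \emph{crepant curve}. A general hyperplane section $H$ has Du Val singularities, and the \emph{type} of $C$ is the type of $H$ at the points of $H\cap C$. Sums over $C$ always run over the crepant curves.

\subsection{Kawamata--Miyaoka type inequality}

Below, $\hat c_2(X)$ is the orbifold second Chern class, and $c_2(X)\cdot c_1(X)$ means $c_2(\widetilde X)\cdot\pi^*c_1(X)$ for a resolution $\pi\colon\widetilde X\to X$.

\begin{thm}[{\cite[Proposition~3.6, Theorems~3.8 and~4.6]{JLL}}]\label{thm.JLL}
Let $X$ be a $\Q$-factorial canonical Fano $3$-fold of Picard number $1$ with $q:=\qQ(X)\ge6$.
\begin{enumerate}
\item If $\mathcal L\subset\mathcal T_X$ is a subsheaf of rank $1$, then $c_1(X)-2c_1(\mathcal L)$ is nef.
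\item We have $\hat c_2(X)\cdot c_1(X)\ge\frac{q^2+2q-4}{4q^2}\,c_1(X)^3$.
\item If each crepant curve $C$ is of type $\mathsf A_{j_C-1}$ for some $j_C$, then
\[
c_2(X)\cdot c_1(X)-\hat c_2(X)\cdot c_1(X)=\sum_C(-K_X\cdot C)\,w(j_C).
\]
\end{enumerate}
\end{thm}

\subsection{Unmodifiable canonical Fano $3$-folds}

We borrow the following term from \cite[\S\,2.5]{JL}, but we allow torsion in $\Cl(X)$.

\begin{defn}
Let $X$ be a $\Q$-factorial canonical Fano $3$-fold of Picard number $1$, and let $A$ be a Weil divisor with $-K_X\sim_\Q\qQ(X)A$. The pair $(X,A)$ is \emph{unmodifiable} if no crepant divisor has an integer coefficient in the pullback of $A$.
\end{defn}

\begin{prop}\label{prop.reduce}
If Theorem~\ref{thm.main} fails, then there is an unmodifiable pair $(X,A)$ with $\qQ(X)\ge67$.
\end{prop}

\begin{proof}
Let $V$ be a $\Q$-factorial canonical weak Fano $3$-fold with $q:=\qQ(V)\ge67$. Such a $V$ exists: take a small $\Q$-factorialization of a counterexample. A $K_V$-MMP ends with a $\Q$-factorial canonical Mori fiber space $V'$, and $-K_{V'}\sim_\Q qA'$ for a Weil divisor $A'$. Let $F$ be a general fiber. If $F\simeq\mathbb P^1$, then $q\le2$. If $F$ is a Du Val del Pezzo surface, then $q\le q(-K_F\cdot A'|_F)=K_F^2\le9$. So $V'$ is Fano of Picard number $1$, and $\qQ(V')\ge67$. By \cite[Lemma~3.38]{KM}, $V'$ has no more crepant divisors than $V$.

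Among all $\Q$-factorial canonical Fano $3$-folds of Picard number $1$ with $\qQ\ge67$, choose $X$ with the fewest crepant divisors, and write $-K_X\sim_\Q\qQ(X)A$. Suppose that a crepant divisor has an integer coefficient in the pullback of $A$, and let $V\to X$ extract it. Then $A$ pulls back to a Weil divisor, so $\qQ(V)\ge67$. The resulting $V'$ has fewer crepant divisors than $X$, a contradiction.
\end{proof}

\subsection{Crepant curves}

The following notation is in force for the rest of the paper.

\begin{set}\label{set.main}
Let $(X,A)$ be unmodifiable with $q:=\qQ(X)\ge 6$. By the maximality of $q$, each Weil divisor on $X$ is numerically an integer multiple of $A$. Put
\[
d:=-K_X\cdot A^2=\frac{c_1(X)^3}{q^2},\qquad \lambda_C:=-K_X\cdot C,
\]
and let $m_C$ be the denominator of $\lambda_C$ in lowest terms. Fix $f\colon Y\to X$ as in \eqref{eq.tower}. For $\Q$-divisors $W,W'$ on $Y$, put
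\[
\langle W,W'\rangle:=K_Y\cdot W\cdot W'.
\]
Finally, let $H$ be a general member of a very ample system $|-\nu K_X|$, and let $H':=f^*H$. Then $H'\to H$ is the minimal resolution, $H\cap C$ consists of $\nu\lambda_C$ points, and $\langle W,W'\rangle=-\frac1\nu\,W|_{H'}\cdot W'|_{H'}$.
\end{set}

\begin{lem}\label{lem.curves}
Each crepant curve $C$ is of type $\mathsf A_{j_C-1}$ for some $j_C\ge2$, and is the center of exactly $j_C-1$ crepant divisors $E_{C,1},\dots,E_{C,j_C-1}$. With a suitable numbering, the following assertions hold.
\begin{enumerate}
\item Over each point of $H\cap C$, these divisors cut out the chain of $(-2)$-curves in order. Their Gram matrix is $\lambda_C$ times the Cartan matrix of $\mathsf A_{j_C-1}$, and divisors over different curves are orthogonal.
\item There are a Weil divisor $D$ on $Y$ and integers $k_C$ prime to $j_C$ such that $\langle D,E_{C,1}\rangle=-k_C\lambda_C$, $\langle D,E_{C,i}\rangle=0$ for $i>1$, and
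\[
\langle D,D\rangle=-d+\sum_C\lambda_Ck_C^2\,\frac{j_C-1}{j_C}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $P\in H\cap C$, and let $\ell_1,\dots,\ell_{j-1}\subset H'$ be the curves over $P$. By Bertini's theorem, each $\ell_i$ lies on exactly one crepant divisor, and appears with multiplicity $1$ in its restriction to $H'$. Let $\gamma_i\in\Q/\Z$ be the class of the coefficient of this divisor in $f^*A$. By assumption $\gamma_i\ne0$. Since $f^*A\cdot\ell_i=0$ for all $i$, we have
\[
\sum_i(\ell_i\cdot Z)\,\gamma_i=0
\]
for every integral cycle $Z$ over $P$. In types $\mathsf D$ and $\mathsf E$, the fundamental cycle has intersection number $-1$ with one $\ell_i$ and $0$ with the others, which would give $\gamma_i=0$. So the $\ell_i$ form a chain, which we number in order. Taking $Z=\ell_1,\dots,\ell_{j-1}$ gives $\gamma_i=i\gamma_1$ and $j\gamma_1=0$. As no $\gamma_i$ vanishes, $\gamma_1=-k_C/j$ with $k_C$ prime to $j_C:=j$.

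In particular the $\gamma_i$ are distinct, so the $\ell_i$ lie on distinct divisors $E_{C,i}$. Every crepant divisor centered at $C$ contains a curve over $P$, so it is one of these. As $H$ is general, $\ell_i$ meets $\ell_{i'}$ if and only if $E_{C,i}\cap E_{C,i'}$ dominates $C$. So the same numbering works at all $\nu\lambda_C$ points of $H\cap C$, and (1) follows.

Put $Z_C:=k_C\sum_i\frac{j_C-i}{j_C}E_{C,i}$. By (1), we have $\langle Z_C,E_{C,1}\rangle=k_C\lambda_C$ and $\langle Z_C,E_{C,i}\rangle=0$ for $i>1$. Choose a $\Q$-combination $Z_0$ of crepant divisors centered at points such that $D:=f^*A-\sum_CZ_C-Z_0$ is integral. Now $Z_0$ is disjoint from $H'$, the divisor $f^*A$ is orthogonal to every $E_{C,i}$, and $\langle f^*A,f^*A\rangle=-d$. This gives (2).
\end{proof}

\section{Riemann--Roch formulas and integrality constraints}

For integers $n\ge1$ and $x$, put $F_n(x):=\frac{\bar x(n-\bar x)}{2n}$, where $\bar x\in\{0,\dots,n-1\}$ is the residue of $x$. Note that
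\begin{equation}\label{eq.F}
F_n(x)\equiv\frac{x(n-x)}{2n}\mod\Z.
\end{equation}

\subsection{Reid's formula on the terminalization}

Let $B_X=\{Q=(r_Q,b_Q)\}$ be Reid's basket of $Y$. Here $Q$ stands for a point of type $\frac1{r_Q}(1,-1,b_Q)$, with $r_Q\ge2$ and $b_Q$ prime to $r_Q$. A Weil divisor $W$ on $Y$ is locally linearly equivalent to a multiple of $K_Y$ \cite[Corollary~5.2]{Kawamata}. So it has a local index $i_Q(W)\ge0$, which is well defined and additive modulo $r_Q$, with $i_Q(K_Y)=1$. As $\chi(\cO_Y)=1$, Reid's formulas \cite[(10.2), (10.3)]{Reid} state that
\begin{align*}
\chi(W)={}&1+\frac1{12}W\cdot(W-K_Y)\cdot(2W-K_Y)+\frac1{12}c_2(Y)\cdot W\\
&+\sum_Q\Big(-\frac{i_Q(W)\,w(r_Q)}{12}+\sum_{0\le t<i_Q(W)}F_{r_Q}(tb_Q)\Big)
\end{align*}
and $c_2(X)\cdot c_1(X)=c_2(Y)\cdot c_1(Y)=24-\sum_Qw(r_Q)$. The latter formula and Theorem~\ref{thm.JLL}(2)(3) give
\begin{equation}\label{eq.KM}
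T:=\sum_Qw(r_Q)+\sum_C\lambda_Cw(j_C)\le24-\frac{q^2+2q-4}4\,d.
\end{equation}

Put $a_Q(W):=i_Q(W)b_Q$. Subtracting Reid's formulas for $W$ and $W+K_Y$, we get
\begin{equation}\label{eq.RRY}
\chi(W)-\chi(W+K_Y)=2-\frac12\langle W,W\rangle-\sum_QF_{r_Q}(a_Q(W)).
\end{equation}
The left-hand side is an integer. Applying this to $W$, $W'$, and $W+W'$ and using \eqref{eq.F}, we find that any two Weil divisors on $Y$ satisfy
\begin{equation}\label{eq.pairing}
\langle W,W'\rangle\equiv\sum_Q\frac{a_Q(W)\,a_Q(W')}{r_Q}\mod\Z.
\end{equation}
For the divisor $D$ of Lemma~\ref{lem.curves}, this becomes
\begin{equation}\label{eq.d}
-d\equiv\sum_Q\frac{a_Q(D)^2}{r_Q}-\sum_C\lambda_Ck_C^2\,\frac{j_C-1}{j_C}\mod\Z.
\end{equation}

\subsection{A Riemann--Roch formula on $X$}

The next formula is needed only in \S\,\ref{sec.last}.

\begin{prop}[{cf. \cite[\S\,4]{JL}}]\label{prop.RR}
Let $B\equiv sA$ be a Weil divisor on $X$ with $0<s<q$. Then there are integers $x_Q$ and $x_C$ such that
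\[
h^0(B)=2+\frac{s^2d}2-\sum_QF_{r_Q}(x_Q)-\sum_C\lambda_CF_{j_C}(x_C).
\]
\end{prop}

\begin{proof}
Along \eqref{eq.tower}, define $B_0:=B$ and $B_i:=\lfloor f_i^*B_{i-1}\rfloor$, and put $W:=B_n$. Then $f_{i*}\cO(B_i)=\cO(B_{i-1})$. Since $B_i-K_{X_i}$ is $f_i$-nef and $f_i$ is birational, the higher direct images vanish by the Kawamata--Viehweg theorem \cite[Theorem~1.2.5]{KMM}. Hence $\chi(W)=\chi(B)$. The same construction takes $B+K_X$ to $W+K_Y$, and $B-H$ to $W-H'$. Therefore
\[
\chi(W+K_Y)=\chi(B+K_X),\qquad\chi(W|_{H'})=\chi(B|_H).
\]
As $0<s<q$, vanishing on $X$ gives $\chi(B)=h^0(B)$ and $\chi(B+K_X)=0$. So $h^0(B)$ equals the right-hand side of \eqref{eq.RRY}, and it remains to compute $\langle W,W\rangle$.

In the Riemann--Roch formula for a Weil divisor on a Du Val surface \cite[(9.1)]{Reid}, a point of type $\mathsf A_{j-1}$ contributes $-F_j(x)$, where $x/j$ is the coefficient of an end curve of the chain in the pullback of the divisor. With $x_C:=j_C\mult_{E_{C,1}}f^*B$, we obtain
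\[
\chi(B|_H)=\chi(\cO_H)+\frac12B|_H\cdot(B|_H-K_H)-\nu\sum_C\lambda_CF_{j_C}(x_C).
\]
Compare this with the formula for $W|_{H'}$ on the smooth surface $H'$. As $\chi(\cO_{H'})=\chi(\cO_H)$ and $W|_{H'}\cdot K_{H'}=B|_H\cdot K_H$, division by $\nu$ gives
\[
-\frac12\langle W,W\rangle=\frac{s^2d}2-\sum_C\lambda_CF_{j_C}(x_C).\qedhere
\]
\end{proof}

\section{A lower bound for the contribution of singularities}

Put
\[
r:=\lcm\{r_Q\},\qquad N:=\lcm\{r_Q,\ j_Cm_C\},
\]
where $Q$ and $C$ run over all basket points and crepant curves, and $\lcm\emptyset=1$. By \eqref{eq.d}, $Nd$ is a positive integer. In this section we prove that $T\ge\psi(N)$, and describe the cases close to equality.

The identity behind the proof is
\begin{equation}\label{eq.w}
w(jm)=j\,w(m)+\frac{w(j)}m.
\end{equation}
It says that a curve of type $\mathsf A_{j-1}$ and degree $\frac1m$, together with $j$ basket points of index $m$, contributes exactly $w(jm)$ to $T$. The first lemma supplies such points.

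\begin{lem}\label{lem.subquot}
Fix a prime number $p$ and, if there are crepant curves, fix one of them, $C_0$. Put $\rho_C:=j_C-1$ if $C=C_0$ or $p\nmid j_C$, and $\rho_C:=j_C-2$ otherwise. Then
\[
\Z/[r]_p\oplus\bigoplus_C\big(\Z/[m_C]_p\big)^{\rho_C}
\]
is a subquotient of $G:=\bigoplus_Q\Z/r_Q$. In particular, $[m_{C_0}]_p\le[r]_p$ and
\begin{equation}\label{eq.subquot}
\sum_Qw([r_Q]_p)\ge w([r]_p)+\sum_C\rho_C\,w([m_C]_p).
\end{equation}
\end{lem}

\begin{proof}
The group $G$ carries the perfect pairing $\sum_Qx_Qy_Q/r_Q\in\Q/\Z$. By \eqref{eq.pairing}, the homomorphism $a:=(a_Q)$ from Weil divisors on $Y$ to $G$ respects the pairings modulo $\Z$. The element $\kappa:=a(K_Y)=(b_Q)$ has order $r$, which is the exponent of $G$, so it generates a direct summand. Since $\kappa^\perp$ is dual to $G/\Z\kappa$, there is an isomorphism of abstract groups $G\simeq\Z/r\oplus\kappa^\perp$.

Let $\Lambda$ be the free abelian group on the $E_{C,i}$ with $1\le i\le\rho_C$. As $\langle K_Y,E_{C,i}\rangle=0$, we have $a(\Lambda)\subset\kappa^\perp$. It is enough to show that the reduction map $\Lambda\to\bigoplus_C(\Z/[m_C]_p)^{\rho_C}$ factors through $a(\Lambda)$. So let $Z=\sum z_{C,i}E_{C,i}\in\Lambda$ satisfy $a(Z)=0$. We must show that each $y_{C,i}:=\lambda_Cz_{C,i}$ lies in $\Z_{(p)}$.

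By \eqref{eq.pairing}, $Z$ pairs integrally with every Weil divisor. Pairing it with the $E_{C,i}$ and with $D$ gives
\[
2y_{C,i}-y_{C,i-1}-y_{C,i+1}\in\Z\quad(1\le i\le\rho_C),\qquad\sum_Ck_Cy_{C,1}\in\Z,
\]
where $y_{C,0}=y_{C,\rho_C+1}=0$. The Cartan matrix of size $\rho_C$ has determinant $\rho_C+1$. This is prime to $p$ unless $C=C_0$ and $p\mid j_{C_0}$, so the first relations settle all other cases. In the remaining case $p\nmid k_{C_0}$, so the last relation gives $y_{C_0,1}\in\Z_{(p)}$. The first relations then give $y_{C_0,i}\in\Z_{(p)}$ by induction on $i$.

Finally, for each $e\ge1$, the number of cyclic summands of order divisible by $p^e$ does not increase on passing to a subquotient. This implies \eqref{eq.subquot}, because $w$ is increasing and $w(1)=0$.
\end{proof}

The second lemma shows that mixing different primes only increases $T$.

\begin{lem}\label{lem.delta}
For positive integers $j$ and $m$, put
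\[
\delta(j,m):=\frac{w(j)}m+j\,\psi(m)-\psi(jm).
\]
Then $\delta(j,m)\ge0$. If $j\ge2$ and $jm$ is divisible by a prime $p$ without being a power of $p$, then $\delta(j,m)>\frac12w(p)$.
\end{lem}

\begin{proof}
First consider $\delta(n):=\delta(n,1)=w(n)-\psi(n)$. For a prime $p$, the function $w(pn)-w(n)=(p-1)(n+\frac1{pn})$ increases with $n$. Comparing its values at $n$ and $[n]_p$ gives $\delta(pn)\ge\delta(n)$. So $0\le\delta(n)\le\delta(n')$ whenever $n\mid n'$. For a prime $p'\ne p$, we have
\[
\delta(pp')=(p-1)(p'-1)\Big(1-\frac1{pp'}\Big)\ge\frac56(p-1)>\frac12w(p).
\]
This proves the lemma for $m=1$.

In general, let $l$ run over the primes. From $\frac1m\ge1+\sum_l\big(\frac1{[m]_l}-1\big)$ and \eqref{eq.w} we get
\[
\frac{w(j)}m+j\,\psi(m)\ge w(j)+\sum_l\big(w(j[m]_l)-w(j)\big).
\]
Also $\psi(jm)=\psi(j)+\sum_l\big(\psi(j[m]_l)-\psi(j)\big)$. Subtracting, we obtain
\[
\delta(j,m)\ge\delta(j)+\sum_l\big(\delta(j[m]_l)-\delta(j)\big)\ge\max_l\delta(j[m]_l)\ge0.
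\]
For the last assertion, take $l=p$ if $p\nmid j$, and otherwise take a prime factor $l\neq p$ of $jm$. Then $j[m]_l$ is divisible by $p$ and is not a power of $p$.
\end{proof}

We can now prove the main result of this section. For a prime $p\mid N$, put
\[
\eta_p:=\min\Big\{\frac{w(p)}2,\ \frac{p^2-1}{[N]_p}\Big\}.
\]

\begin{thm}\label{thm.lower}
The number $\varepsilon:=T-\psi(N)$ is non-negative. If $\varepsilon<\eta_p$ for a prime $p\mid N$, then there is a factorization $[N]_p=jm$ with the following properties.
\begin{enumerate}
\item If $m=1$, then no basket point has $p\mid r_Q$. If $m>1$, then exactly $j$ basket points do, and they all have $r_Q=m$.
\item If $j=1$, then no crepant curve has $p\mid j_Cm_C$. If $j>1$, then exactly one does, and it has $j_C=j$ and $\lambda_C=\frac1m$.
\end{enumerate}
\end{thm}

\begin{proof}
For each prime $p$, put
\[
T_p:=\sum_Qw([r_Q]_p)+\sum_C\Big(w([j_Cm_C]_p)-j_C\,w([m_C]_p)\Big).
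\]
Directly from the definitions,
\begin{equation}\label{eq.eps}
\begin{split}
\varepsilon={}&\sum_p\big(T_p-w([N]_p)\big)+\sum_Q\delta(r_Q,1)\\
&+\sum_C\delta(j_C,m_C)+\sum_C\Big(\lambda_C-\frac1{m_C}\Big)w(j_C).
\end{split}
\end{equation}

\medskip
{\bf Step 1}. We show that every summand in \eqref{eq.eps} is non-negative.

By Lemma~\ref{lem.delta}, only $T_p\ge w([N]_p)$ needs proof. In Lemma~\ref{lem.subquot}, choose $C_0$ with $[j_{C_0}m_{C_0}]_p$ maximal. By \eqref{eq.subquot},
\[
T_p\ge w([r]_p)+\sum_C\Big(w([j_Cm_C]_p)-(j_C-\rho_C)\,w([m_C]_p)\Big).
\]
Each term of the last sum is non-negative by \eqref{eq.w}, since $j_C-\rho_C\le[j_C]_p$. So we are done if $[N]_p=[r]_p$. Otherwise $[N]_p=[j_{C_0}m_{C_0}]_p$, and the term of $C_0$ is
\[
w([N]_p)-w([m_{C_0}]_p)\ge w([N]_p)-w([r]_p).
\]

\medskip
{\bf Step 2}. We assume that $\varepsilon<\eta_p$ and prove (1) and (2).

By Step 1, every summand in \eqref{eq.eps} is at most $\varepsilon$. By Lemma~\ref{lem.delta}, each $r_Q$ and each $j_Cm_C$ which is divisible by $p$ is a power of $p$. Hence \eqref{eq.w} gives
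\begin{equation}\label{eq.Tp}
T_p=\sum_{p\mid r_Q}w(r_Q)+\sum_{p\mid j_Cm_C}\frac{w(j_C)}{m_C}\le w([N]_p)+\varepsilon.
\end{equation}
Every term of these two sums is larger than $\varepsilon$, because
\[
w(r_Q)\ge w(p),\qquad\frac{w(j_C)}{m_C}=\frac{j_C^2-1}{j_Cm_C}\ge\frac{p^2-1}{[N]_p}.
\]
In particular, the last sum in \eqref{eq.eps} forces $\lambda_C=\frac1{m_C}$ for the curves in \eqref{eq.Tp}.

If some $r_Q$ equals $[N]_p$, then \eqref{eq.Tp} has no room for another term, and we take $(j,m)=(1,[N]_p)$. Otherwise $j_Cm_C=[N]_p$ for some $C$, and we take $(j,m)=(j_C,m_C)$. If $m=1$, then again there is no other term. If $m>1$, then Lemma~\ref{lem.subquot} with $C_0=C$ shows that $(\Z/m)^j$ is a subquotient of $G$, so $m\mid r_Q$ for at least $j$ points $Q$. By \eqref{eq.w}, $j$ such points and $C$ already contribute at least $w([N]_p)$. So there is no other term. These points have $r_Q=m$, because $w(pm)-w(m)\ge w(p)>\varepsilon$.
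\end{proof}

\begin{cor}\label{cor.square}
Write $d=u/N$. If $\varepsilon<\eta_p$ for a prime $p\mid N$, then $-uN/[N]_p$ is a square modulo $[N]_p$.
\end{cor}

\begin{proof}
Take $[N]_p=jm$ as in Theorem~\ref{thm.lower}. Put $\sigma:=\sum_{p\mid r_Q}a_Q(D)^2$. If $j>1$, let $C$ be the curve in Theorem~\ref{thm.lower}(2) and put $k:=k_C$; if $j=1$, put $k:=1$. Multiplying \eqref{eq.d} by $jm$ gives
\[
-[N]_p\,d\equiv\theta:=k^2+j(\sigma-k^2)\mod[N]_p\Z_{(p)}.
\]
As $-uN/[N]_p=-[N]_p\,d\cdot(N/[N]_p)^2$, it suffices to show that $\theta$ is a square modulo $jm$. If $j=1$, then $\theta=\sigma$ is a square. If $m=1$, then $\theta\equiv k^2$. So let $j,m>1$. Then $\theta\equiv k^2\not\equiv0\bmod p$, which is enough for odd $p$ by Hensel's lemma.

Let $p=2$. For a Weil divisor $W$ on $Y$, let $\bar a(W)\in\mathbb F_2^j$ be the reduction of $(a_Q(W))_{2\mid r_Q}$. By \eqref{eq.pairing}, the dot product of $\bar a(W)$ and $\bar a(W')$ is $m\langle W,W'\rangle$ modulo $2$. By Lemma~\ref{lem.curves}, the Gram determinant of
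\[
\bar a(D),\ \bar a(E_{C,1}),\ \dots,\ \bar a(E_{C,j-1})
\]
is $j\sigma-(j-1)k^2\equiv1\bmod2$, so these vectors span $\mathbb F_2^j$. Each $\bar a(E_{C,i})$ has an even number of non-zero entries, as $m\langle E_{C,i},E_{C,i}\rangle=2$. Hence $\bar a(D)$ has an odd number of them, that is, $\sigma$ is odd. If $j=2$, then $\sigma$ is an odd sum of two squares, so $\sigma\equiv1\bmod4$. Thus $8\mid j(\sigma-k^2)$ both for $j=2$ and for $j\ge4$. So $\theta\equiv1\bmod8$, and $\theta$ is a square modulo every power of $2$.
\end{proof}

\section{Candidates with large Fano indices}

We now compare Theorem~\ref{thm.lower} with \eqref{eq.KM}. For a positive integer $n$, put $\Phi(n):=n(24-\psi(n))$. If $n=v_1\cdots v_t$, where $1<v_1<\dots<v_t$ are powers of distinct primes, then
\[
\Phi(n)=n\Big(24-\sum_iv_i\Big)+\sum_i\frac n{v_i}.
\]

\begin{lem}\label{lem.nine}
If $\Phi(n)>1154$, then $n\in\{140,180,210,280,330,420,630,660,840\}$.
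\end{lem}

\begin{proof}
We have $\psi(n)<24<\psi(2\cdot3\cdot5\cdot7\cdot11)$, so $t\le4$ and all $v_i\le23$. If $t\le1$, then $\Phi(n)\le23\cdot24$. If $t=2$, then the AM--GM inequality gives $\Phi(n)<v_1v_2(25-v_1-v_2)\le(25/3)^3<579$. If $t=3$ and $v_3\ge11$, then likewise
\[
\Phi(n)<v_1v_2v_3(25-v_1-v_2-v_3)\le v_3\Big(\frac{25-v_3}3\Big)^3\le11\Big(\frac{14}3\Big)^3<1118.
\]
If $t=4$ and $v_4\ge11$, then $\psi(n/v_4)<24-w(11)<13.1$. This forces $n/v_4\in\{30,42,60\}$, and then $v_4\in\{11,13\}$. For $n=330,390,462,546,660,780$, the values of $\Phi(n)$ are respectively
\[
\mathbf{1361},\quad823,\quad955,\quad29,\quad\mathbf{1237},\quad-109.
\]
In the remaining cases $t\ge3$ and $v_t\le9$, so $n=n'n''$ with $n'\mid72$ and $n''\in\{5,7,35\}$. These are listed in Table~\ref{tab.phi}.
\end{proof}

\begin{table}[htbp]
\caption{Values of $\Phi(n'n'')$ when $n'n''$ has at least three prime factors}\label{tab.phi}
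\footnotesize
$\begin{array}{c|ccccccccccc}
\hline
n''\backslash n'&2&3&4&8&9&6&12&18&24&36&72\\
\hline
5&&&&&&451&767&793&1039&\mathbf{1181}&877\\
7&&&&&&545&901&851&1109&1135&191\\
35&759&1016&\mathbf{1203}&\mathbf{1251}&1088&\mathbf{1717}&\mathbf{2489}&\mathbf{1231}&\mathbf{1513}&<0&<0\\
\hline
\end{array}$
\end{table}

\begin{thm}\label{thm.330}
Suppose that $q\ge67$. Then $d=\frac1{330}$, every crepant curve has $\lambda_C=1$, and the numbers $r_Q$ and $j_C$ together are $2,3,5,11$, each occurring once.
\end{thm}

\begin{proof}
Write $d=u/N$ with $u$ a positive integer. As $q^2+2q-4\ge4619$, Theorem~\ref{thm.lower} and \eqref{eq.KM} give
\begin{equation}\label{eq.slack}
0\le N\varepsilon\le\Phi(N)-\frac{4619}4\,u.
\end{equation}
So $N$ is one of the nine numbers in Lemma~\ref{lem.nine}. Moreover $u=1$, except that $u=2$ is also allowed when $N=420$.

For each $N\ne330$, Table~\ref{tab.square} gives the bound on $\varepsilon$ from \eqref{eq.slack}, rounded up, and a prime power $[N]_p$ with $\varepsilon<\eta_p$. No entry in its last row is a square modulo $[N]_p$. This contradicts Corollary~\ref{cor.square}.

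Hence $N=330$ and $u=1$. Now \eqref{eq.slack} gives $\varepsilon\le\frac58<\frac34\le\eta_p$ for $p=2,3,5,11$. For each of these primes, Theorem~\ref{thm.lower} applies with $(j,m)=(1,p)$ or $(p,1)$. This accounts for all basket points and crepant curves, since every $r_Q$ and every $j_C$ divides $N$.
\end{proof}

\begin{table}[htbp]
\caption{Ruling out $N\ne330$}\label{tab.square}
\small
\renewcommand{\arraystretch}{1.3}
$\begin{array}{c|cccccccc}
\hline
N&140&180&210&280&420&630&660&840\\
\hline
\varepsilon\le&0.35&0.15&2.68&0.35&3.18&0.13&0.13&0.43\\
{[N]_p}&5&4&7&8&7&9&5&5\\
\eta_p&\frac{12}5&\frac34&\frac{24}7&\frac38&\frac{24}7&\frac89&\frac{12}5&\frac{12}5\\
-uN/[N]_p\bmod[N]_p&2&3&5&5&3\text{ or }6&2&3&2\\
\hline
\end{array}$
\end{table}

\section{Ruling out the remaining case}\label{sec.last}

In the situation of Theorem~\ref{thm.330}, integrality determines all the unknown terms in Proposition~\ref{prop.RR}.

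\begin{lem}\label{lem.h0}
Suppose that $q\ge67$. If $B\equiv sA$ is a Weil divisor with $0<s<q$, then
\begin{equation}\label{eq.h0}
h^0(B)=2+\frac{s^2}{660}-F_2(s)-F_3(s)-F_5(2s)-F_{11}(2s).
\end{equation}
In particular, $h^0(B)=0$ for $s=1,2,3$, $h^0(B)=1$ for $s=5,6$, and $h^0(B)=2$ for $s=22$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop.RR} and Theorem~\ref{thm.330}, there are integers $x_p$ with
\[
h^0(B)=2+\frac{s^2}{660}-\sum_{p\in\{2,3,5,11\}}F_p(x_p).
\]
Put $(y_2,y_3,y_5,y_{11}):=(s,s,2s,2s)$. The right-hand side of \eqref{eq.h0} is an integer, because $F_p(sx)\equiv s^2F_p(x)\bmod\Z$ by \eqref{eq.F}, and
\[
\frac1{660}-\frac14-\frac13-\frac35-\frac9{11}=-2.
\]
Hence $\sum_p(F_p(x_p)-F_p(y_p))\in\Z$. As $F_p$ takes values in $\Z[1/p]$, each summand is an integer. By \eqref{eq.F}, $x_p^2\equiv y_p^2\bmod p$. So $x_p\equiv\pm y_p\bmod p$, and $F_p(x_p)=F_p(y_p)$. The listed values follow by substitution.
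\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Suppose that the theorem fails. By Proposition~\ref{prop.reduce}, we may work in Setting~\ref{set.main} with $q\ge67$. By Lemma~\ref{lem.h0}, there are divisors $A_5\in|5A|$, $A_6\in|6A|$, and $A_{22}\in|22A|$ with $A_{22}\ne2A_5+2A_6$. By the same lemma, no effective Weil divisor is numerically equivalent to $A$, $2A$, or $3A$. So $A_5$ and $A_6$ are distinct prime divisors. Choose non-constant rational functions $\varphi_1,\varphi_2$ with
\[
\Div(\varphi_1)=6A_5-5A_6,\qquad\Div(\varphi_2)=A_{22}-2A_5-2A_6.
\]

We claim that $\varphi_1$ and $\varphi_2$ are algebraically independent. If not, both are pulled back by a dominant rational map $g$ from $X$ to a smooth projective curve. This curve is $\mathbb P^1$, since $X$ has rational singularities and $H^1(X,\cO_X)=0$. The map $g$ is defined in codimension $1$, and the divisors $g^*z$ for $z\in\mathbb P^1$ are all numerically equivalent to $sA$ for one positive integer $s$. The divisors of zeros and of poles of $\varphi_1$ and $\varphi_2$ are sums of such divisors. The zeros of $\varphi_1$ give $5\mid s$, and its poles give $6\mid s$. The poles of $\varphi_2$ give $s\le22$. This is impossible, and the claim follows.

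Therefore the rational $2$-form
\[
\omega:=\frac{\mathrm d\varphi_1}{\varphi_1}\wedge\frac{\mathrm d\varphi_2}{\varphi_2}
\]
is non-zero. At the generic point of a prime divisor with local equation $x$, each factor is an integer multiple of $\mathrm dx/x$ plus a regular form. So $\omega$ has at most simple poles, and these lie on $\Sigma:=A_5+A_6+A_{22}\sim33A$. On the smooth locus of $X$ we have $\Omega^2_X\simeq\mathcal T_X\otimes\cO_X(K_X)$. As $\mathcal T_X$ is reflexive, $\omega$ defines an injection
\[
\cO_X(-K_X-\Sigma)\hookrightarrow\mathcal T_X.
\]
Theorem~\ref{thm.JLL}(1) now gives $2(q-33)\le q$. Thus $q\le66$, a contradiction.
\end{proof}

\begin{rem}
Both main estimates are equalities for $\mathbb P(5,6,22,33)$. There $T=\psi(330)$, and the last injection is given by the vector field $\partial/\partial x_{33}$, where $x_{33}$ is the coordinate of weight $33$.
\end{rem}

\end{document}
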